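\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\va}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title{Carleman estimate, sharp observability and an inverse source problem for an anisotropic viscoelasticity model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem for
\[
\p_t^2u=\sum_{i,j=1}^n\p_i(a_{ij}(x)\p_ju)
+\int_0^t\sum_{|\alpha|\le2}b_\alpha(x,t,\eta)\p_x^\alpha u(x,\eta)\,d\eta+F,
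\]
where the two second-order operators are unrelated. First we prove a Carleman estimate without loss of derivatives. Under pseudo-convexity it gives observability of one initial datum in the energy norm, and Lipschitz stability of a source factor in $L^2$. Second, for kernels analytic in time, we replace pseudo-convexity by the geometric control condition and observe both initial data. For every kernel this condition is necessary for observability of both data, up to borderline rays. Finally we show that analyticity cannot be relaxed to any Gevrey class, whatever the geometry and the time. For smooth kernels the geometric control condition does not suffice even for one datum or for the source.
\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\R^n$ be open, bounded and connected, with smooth boundary, and let $Q=\Omega\times(0,T)$. Our model for an anisotropic viscoelastic medium is
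\begin{equation}\label{eq}
\begin{cases}
\p_t^2u=Au+\displaystyle\int_0^tB(t,\eta)u(\cdot,\eta)\,d\eta+F\quad\text{in }Q,\\
u|_{\p\Omega}=0,\qquad (u,\p_tu)|_{t=0}=(u_0,u_1),
\end{cases}
\end{equation}
where $A=\sum_{i,j}\p_i(a_{ij}(x)\p_j\,\cdot)$ and $B(t,\eta)=\sum_{|\alpha|\le2}b_\alpha(x,t,\eta)\p_x^\alpha$ have real coefficients. With $\TT=\{0\le\eta\le t\le T\}$, the standing assumptions are
\begin{gather}
a_{ij}=a_{ji}\in C^1(\Ob),\qquad a(x,\xi):=\sum_{i,j}a_{ij}(x)\xi_i\xi_j>0\quad(x\in\Ob,\ \xi\ne0),\label{ha}\\
b_\alpha,\ \p_\eta b_\alpha\in L^\infty(\Omega\times\TT).\label{hb}
\end{gather}
We write $P=\p_t^2-A$, $\HH=H^1_0(\Omega)\times L^2(\Omega)$ and $\p_\nu u=\sum a_{ij}\nu_i\p_ju$, where $\nu$ is the outer normal. The observation is made on $\Sigma=\Gamma\times(0,T)$ with $\Gamma\subset\p\Omega$. We also put
\[
w(x,t)=\int_0^tu(x,\eta)\,d\eta,\qquad |D^2w|=\sum_{|\alpha|\le2}|\p_x^\alpha w|.
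\]
Solutions are taken in the class $(u,\p_tu)\in C([0,T];\HH)$, $w\in C([0,T];H^2(\Omega))$, and the memory term is read as
\begin{equation}\label{M}
\MM u(t)=B(t,t)w(t)-\int_0^t\p_\eta B(t,\eta)w(\eta)\,d\eta .
\end{equation}
By Lemma \ref{wp}, there is exactly one solution for $(u_0,u_1)\in\HH$ and $F\in L^2(Q)$.

Loreti, Sforza and Yamamoto \cite{LSY} proved a Carleman estimate for this equation under pseudo-convexity. Its right-hand side contains $AF$ and two time derivatives of $\p_\nu u$, and it requires $F=\p_\nu F=0$ on $\p\Omega$. They deduced an estimate of $u_0$ in $H^3$ when $u_1=0$, and an estimate of a source factor in $H^2_0$. We first remove this loss of two derivatives. We then determine to what extent pseudo-convexity and the vanishing of one datum are needed.

Let $\{\cdot,\cdot\}$ be the Poisson bracket. The pseudo-convexity condition is the following.

\medskip\noindent
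{\bf (C)} There are $d\in C^2(\Ob)$ and $\beta_0>0$ such that $\nabla d\neq0$ on $\Ob$,
\[
\{a,\{a,d\}\}\ge8\beta_0\,a\quad\text{on }\Ob\times\R^n,\qquad
\Gamma\supset\{x\in\p\Omega;\ \p_\nu d>0\}.
\]

For $A=\Delta$ one may take $d=|x-x_0|^2$ with $x_0\notin\Ob$, and $\beta_0=1$. The weights are
\begin{equation}\label{weights}
\psi=d(x)-\beta t^2,\qquad \va=e^{\gamma\psi},\qquad\sigma=s\gamma\va .
\end{equation}

\begin{theorem}\label{T1}
Assume {\rm(C)} and let $0<\beta<\beta_0$. There are $\gamma_0,C>0$ such that, for $\gamma\ge\gamma_0$ and $s\ge s_0(\gamma)$, every solution of \eqref{eq} with $F\in L^2(Q)$ and with $u_0=0$ or $u_1=0$ satisfies
\begin{multline}\label{carl}
\int_Q\big(\sigma|\nabla_{x,t}u|^2+\sigma^3u^2+\gamma|D^2w|^2\big)e^{2s\va}dxdt
+\int_\Omega|\nabla_{x,t}u|^2e^{2s\va}\big|_{t=0}dx\\
\le C\int_QF^2e^{2s\va}dxdt+C\BB ,
\end{multline}
where
\[
\BB=\int_\Sigma\sigma|\p_\nu u|^2e^{2s\va}dSdt
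+\int_\Omega(\sigma|\nabla_{x,t}u|^2+\sigma^3u^2)e^{2s\va}\big|_{t=T}dx .
\]
If the equation and \eqref{hb} hold for $-T<t<T$, with $\eta$ between $0$ and $t$, then the estimate holds over $(-T,T)$ for all $(u_0,u_1)\in\HH$, with terms at both $t=\pm T$ in $\BB$.
\end{theorem}

Our hypotheses differ from those of \cite{LSY} in two details. We use no $x$-derivative of $b_\alpha$, but we use one $\eta$-derivative, which enters there through $\frac d{dt}B(t,t)$. Also, our $\Gamma$ is defined by the conormal derivative of $d$, whereas \cite{LSY} uses the sign of $(x-x_0)\cdot\nu$. For $d=|x-x_0|^2$ the two signs agree when $(a_{ij})$ is scalar.

Other Carleman estimates with memory are due to Cavaterra, Lorenzi and Yamamoto \cite{CLY} for isotropic equations, Fu, Yong and Zhang \cite{FYZ} for heat conduction with hyperbolic memory, and Imanuvilov and Yamamoto \cite{IY2} for the Lam\'e system. See also Zhou \cite{Zh} for observability on manifolds. These works rest on convexity assumptions. Pandolfi \cite{Pa} obtained the sharp geometry and time for scalar kernels independent of $x$.

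\medskip\noindent
{\bf Observability problem.} For $F=0$, estimate $(u_0,u_1)$ by $\p_\nu u|_\Sigma$.

\medskip
Without memory, the relevant hypothesis is the geometric control condition of Bardos, Lebeau and Rauch \cite{BLR}. A \emph{ray} means a maximal generalized bicharacteristic of $p=a(x,\xi)-\tau^2$. A characteristic point above $\p\Omega\times\R$ is \emph{nondiffractive} if the integral curve of the Hamilton field $H_p$ through it, with $a_{ij}$ extended smoothly, leaves $\Ob$ arbitrarily near that point. Transversal reflection points are nondiffractive. We use three further conditions.

\medskip\noindent
{\bf (S)} $a_{ij}\in C^\infty(\Ob)$ and $b_\alpha\in C^2(\TT;C(\Ob))$.

\smallskip\noindent
{\bf (A)} (S) holds, and the maps $(t,\eta)\mapsto b_\alpha(\cdot,t,\eta)\in C(\Ob)$ extend holomorphically to a complex neighbourhood of $\TT$.

\smallskip\noindent
{\bf (G)} $\Gamma$ is open and, for some $T_0<T$, every ray passes through a nondiffractive point above $\Gamma\times(0,T_0)$.

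\medskip
Condition (A) covers, for example, the Prony sums $B=\sum_{k=1}^Ne^{-\lambda_k(x)(t-\eta)}B_k$, with continuous $\lambda_k$ and arbitrary second-order operators $B_k$ with continuous coefficients.

\begin{theorem}\label{T2}
Let $F=0$.

{\rm(i)} Assume {\rm(C)} and
\begin{equation}\label{time}
\beta_0T^2>\max_{\Ob}d-\min_{\Ob}d .
\end{equation}
Then all solutions with $u_0=0$ or $u_1=0$ satisfy
\begin{equation}\label{obs}
C^{-1}\|\p_\nu u\|_{L^2(\p\Omega\times(0,T))}\le\|(u_0,u_1)\|_\HH\le C\|\p_\nu u\|_{L^2(\Sigma)} .
\end{equation}

{\rm(ii)} Assume {\rm(S)} and {\rm(G)}. Then $\NN=\{(u_0,u_1)\in\HH;\ \p_\nu u|_\Sigma=0\}$ has finite dimension, and
\begin{equation}\label{fred}
\dist_\HH\big((u_0,u_1),\NN\big)\le C\|\p_\nu u\|_{L^2(\Sigma)}\quad\text{for all }(u_0,u_1)\in\HH .
\end{equation}

{\rm(iii)} Assume {\rm(A)} and {\rm(G)}. Then \eqref{obs} holds for all $(u_0,u_1)\in\HH$.

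{\rm(iv)} Conversely, assume {\rm(S)} and let \eqref{fred} hold with some finite-dimensional space $\NN$. Then every characteristic point above $\Omega\times\{0\}$ lies on a ray which meets $\overline\Gamma\times[0,T]$.
\end{theorem}

When each point lies on only one ray, (iv) says that (G), including its time, is optimal for each individual kernel, up to borderline rays.

\medskip\noindent
{\bf Inverse source problem.} For $u_0=u_1=0$ and $F=R(x,t)f(x)$ with known $R$, recover $f$ from $\p_\nu u|_\Sigma$.

\begin{theorem}\label{T3}
Let $R\in H^1(0,T;L^\infty(\Omega))$ with $|R(\cdot,0)|\ge c>0$. Assume one of the following.

{\rm(a)} Conditions {\rm(C)} and \eqref{time} hold, and $\p_tb_\alpha\in L^\infty(\Omega\times\TT)$.

{\rm(b)} Conditions {\rm(A)} and {\rm(G)} hold, and $R:[0,T]\to L^\infty(\Omega)$ is analytic.

\noindent Then, for all $f\in L^2(\Omega)$,
\[
C^{-1}\|\p_t\p_\nu u\|_{L^2(\p\Omega\times(0,T))}\le\|f\|_{L^2(\Omega)}\le C\|\p_t\p_\nu u\|_{L^2(\Sigma)} .
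\]
\end{theorem}

We do not claim that the times in Theorems \ref{T2}(i) and \ref{T3} are minimal.

The natural conjecture is that (G) implies \eqref{obs} for every smooth kernel. It is false, for two different reasons.

\begin{theorem}\label{T4}
{\rm(i)} Let $\Omega$ and $a_{ij}\in C^\infty(\Ob)$ be arbitrary, and let $\varkappa>1$. There are a symmetric matrix $\mathsf b\in C^\infty(\Ob\times[0,\infty))$, of Gevrey class $\varkappa$ in $t$ together with its $x$-derivatives, and a smooth solution of
\[
\p_t^2u=Au+\dv\int_0^t\mathsf b(x,t-\eta)\nabla u(x,\eta)\,d\eta
\]
which has $u_0\neq0$ and compact support in $\Omega\times[0,\infty)$.

{\rm(ii)} There are $\Omega\subset\R^2$ and smooth $a_{ij}$ such that $\Gamma=\p\Omega$ satisfies {\rm(G)} for large $T$ and the following holds. For some smooth kernel, \eqref{eq} with $F=0$ and $u_1=0$ has a nonzero smooth solution with $\p_\nu u=0$ on $\p\Omega\times(0,\infty)$. For some smooth kernel, uniqueness fails for every $T$ in the inverse source problem with $R=1$.
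\end{theorem}

By (i), the vanishing of one datum, which appears in \cite{LSY} as a requirement of the method, cannot be dropped from Theorem \ref{T2}(i). Nor can analyticity in Theorem \ref{T2}(iii) be replaced by Gevrey regularity. By (ii), (C) cannot be replaced by (G) in Theorems \ref{T2}(i) and \ref{T3}(a).

Several ingredients come from earlier work. Absorbing the memory by the second parameter $\gamma$ is an idea of \cite{LSY}. The two-parameter computation is classical (see \cite{BY}), and Lemma \ref{hardy} is a variant of an inequality of Klibanov \cite{Kl}. The source is handled as in Bukhgeim and Klibanov \cite{BK} and Imanuvilov and Yamamoto \cite{IY1}. The reduction \eqref{red} is a noncommutative form of MacCamy's trick. At high frequencies we follow \cite{BLR}, G\'erard and Leichtnam \cite{GL}, and Burq, Dehman and Le Rousseau \cite{BDL1,BDL2}. Laurent and Loyola \cite{LL} derived analyticity in time from observability for semilinear waves.

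For time-dependent potentials, invisible waves under geometric control were constructed by Liao, L\"u and Zhang \cite{LLZ} and by Filippas, Laurent and L\'eautaud \cite{FLL}. Theorem \ref{T4}(ii) adapts to memory their idea of joining local solutions to a constant. As in \cite{FLL}, the local solutions follow Kumano-go \cite{Ku}. Theorem \ref{T4}(i) has no counterpart for potentials, since it occurs even under (C).

Section 2 proves the Carleman estimate and Section 3 contains the energy estimates. Sections 4--6 prove the other three theorems. A transport equation is derived in the Appendix.

\section{Proof of Theorem \ref{T1}}

Here $\|g\|_s^2=\int|g|^2e^{2s\va}dxdt$ and $\nabla=\nabla_{x,t}$. The constants $c,C$ do not depend on $s$ or $\gamma$. We take $\gamma$ large, and then $s_0(\gamma)$ so large that $\sigma\ge\gamma^3$.

\medskip\noindent{\bf First Step.}
Let $L=\dv(g\nabla\,\cdot)$, where $g={\rm diag}((a_{ij}),\pm1)$. Put $\langle\zeta,\zeta'\rangle=g\zeta\cdot\zeta'$ and
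\[
\ell(\zeta)=\langle\zeta,\zeta\rangle,\qquad q=\ell(\nabla\psi),\qquad
\Psi=\tfrac12\{\ell,\{\ell,\psi\}\},\qquad Y=\sigma g\nabla\psi .
\]
For a $C^1$ function $m$ let $\kappa=\gamma q+L\psi-m$. With $z=e^{s\va}u$ we have
\[
e^{s\va}Lu=S_1+S_2-\sigma\kappa z,\qquad S_1=Lz+\sigma^2qz,\qquad S_2=-2Y\cdot\nabla z-\sigma mz .
\]
Using $\nabla\sigma=\gamma\sigma\nabla\psi$ and $\langle\nabla q,\nabla\psi\rangle=\Psi(\nabla\psi)$, the product rule gives
\begin{equation}\label{id}
\begin{split}
S_1S_2={}&\dv N+\sigma\big\{2\gamma\langle\nabla\psi,\nabla z\rangle^2+\Psi(\nabla z)-\kappa\ell(\nabla z)\big\}\\
&+\sigma^3\big\{2\gamma q^2+\Psi(\nabla\psi)+\kappa q\big\}z^2+z\langle\nabla(\sigma m),\nabla z\rangle,
\end{split}
\end{equation}
where $N=S_2\,g\nabla z+(\ell(\nabla z)-\sigma^2qz^2)Y$. Moreover $S_1S_2\le|e^{s\va}Lu|^2+\sigma^2\kappa^2z^2$. We shall always have $\|m\|_{C^1}\le C\gamma$. Hence $\sigma^2\kappa^2z^2$ and the last term of \eqref{id} are bounded by $C\gamma^{-1}(\sigma|\nabla z|^2+\sigma^3z^2)$, and will be absorbed.

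\begin{lemma}\label{hyp}
Under the assumptions of Theorem \ref{T1},
\[
I:=\int_Q\big(\sigma|\nabla u|^2+\sigma^3(1+\gamma q^2)u^2\big)e^{2s\va}dxdt
+\int_\Omega|\nabla u|^2e^{2s\va}\big|_{t=0}dx\le C(\|Pu\|_s^2+\BB).
\]
\end{lemma}

\begin{proof}
Projecting on finitely many Dirichlet eigenfunctions of $A$ and passing to the limit, we may assume $u\in H^2(Q)$. Take the sign $-$, so that $L=-P$ and $\Psi(\xi,\tau)\ge4\beta_0a(x,\xi)-4\beta\tau^2$. Let $m=\gamma q+m_0$, where $m_0\in C^1(\overline Q)$ is so close to $L\psi-2(\beta+\beta_0)$ that $4\beta<\kappa<4\beta_0$ on $\overline Q$. Then $\Psi(\zeta)-\kappa\ell(\zeta)\ge c|\zeta|^2$. For large $\gamma$, the second brace in \eqref{id} is therefore at least
\[
2\gamma q^2+2\kappa q+c|\nabla\psi|^2\ge\gamma q^2-\kappa^2/\gamma+c|\nabla d|^2\ge\gamma q^2+c' .
\]
Now integrate \eqref{id} over $Q$. On the lateral boundary,
$N\cdot\nu=-\sigma(\p_\nu d)|\p_\nu z|^2/a(x,\nu)$.
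At $t=T$ we have $|N|\le C(\sigma|\nabla z|^2+\sigma^3z^2)$. At $t=0$ we have $\p_t\psi=0$, so the time component of $N$ is $-S_2e^{s\va}u_1$. It vanishes if $u_1=0$, and also if $u_0=0$, since then $S_2=0$ there. This bounds the first integral in $I$. Integrating the time derivative of $\int_\Omega(|\p_tu|^2+a(x,\nabla_xu))e^{2s\va}dx$ bounds the second by $C(\|\sigma^{1/2}\nabla u\|_s^2+\|Pu\|_s^2+\BB)$.
\end{proof}

The elliptic counterpart will be used in Section 4. We define $|D^2_{x,t}v|$ like $|D^2v|$, with time derivatives included.

\begin{lemma}\label{ell}
Let \eqref{ha} hold on the closure of a ball $O$. In \eqref{weights} take any $\beta>0$ and any $d\in C^2(\overline O)$ without critical points. For $v\in H^2$ with compact support in $O\times(-T,T)$,
\[
\gamma\big(\|\sigma^{-1/2}D^2_{x,t}v\|_s^2+\|\sigma^{1/2}\nabla v\|_s^2+\|\sigma^{3/2}v\|_s^2\big)\le C\|(\p_t^2+A)v\|_s^2 .
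\]
\end{lemma}

\begin{proof}
Take the sign $+$ and $m=2\gamma q$. Then $q\ge c$ and $\kappa=L\psi-\gamma q$, so the braces in \eqref{id} are at least $c\gamma|\nabla z|^2$ and $c\gamma$. This bounds the last two terms. For the first, apply the elliptic $H^2$-estimate to $\sigma^{-1/2}e^{s\va}v$.
\end{proof}

\noindent{\bf Second Step.} We estimate time integrals.

\begin{lemma}\label{hardy}
For $k\ge-1$ and $h\in L^2(Q)$,
\[
\Big\|\sigma^{(k+1)/2}\int_0^th\,d\eta\Big\|_s\le C\|\sigma^{k/2}h\|_s .
\]
If $h=0$ for $t<t_1$, where $t_1>0$, the right-hand side can be replaced by $C(t_1)\|\sigma^{(k-1)/2}h\|_s$.
\end{lemma}

\begin{proof}
Fix $x$, and let $\rho=\sigma^{k/2}e^{s\va}$ and $W=\rho\int_0^th\,d\eta$. Then $\rho h=W'+\omega W$ with $\omega=2\beta t(\sigma+k\gamma/2)\ge\beta t\sigma$. Multiplication by $W/t$ gives
\[
\int_0^T\Big(\frac1{2t^2}+\beta\sigma\Big)W^2dt\le\int_0^T\rho h\frac Wt\,dt\le\int_0^T\Big(\frac{\rho^2h^2}2+\frac{W^2}{2t^2}\Big)dt,
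\]
which is the first claim. In the second case, multiplication by $W$ gives $\beta t_1\int\sigma W^2dt\le\int\rho hW\,dt$, and we apply the Cauchy--Schwarz inequality.
\end{proof}

\noindent{\bf Third Step.}
In Lemma \ref{hyp}, $q=a(x,\nabla d)-4\beta^2t^2$, so $q\ge c$ for $t\le t_1$ with some $t_1>0$. Split $u$ into its parts on $t<t_1$ and $t>t_1$, and apply the two claims of Lemma \ref{hardy} with $k=3$. We obtain
\begin{equation}\label{w0}
\|\sigma^2w\|_s^2\le C\|\sigma^{3/2}qu\|_s^2+C\|\sigma u\|_s^2\le C\gamma^{-1}I .
\end{equation}
Integration of $G:=Pu$ in time yields
\begin{equation}\label{Aw}
Aw=\p_tu-u_1-\int_0^tG\,d\eta .
\end{equation}
After increasing $s_0(\gamma)$, we have $\int_0^Te^{2s(\va(x,t)-\va(x,0))}dt\le\gamma^{-1}$ for all $x$. Thus $\|u_1\|_s^2\le\gamma^{-1}I$, and Lemma \ref{hardy} gives
\begin{equation}\label{w1}
\|Aw\|_s^2\le C\gamma^{-1}(I+\|G\|_s^2).
\end{equation}
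Testing $Aw$ with $\sigma^2e^{2s\va}w$ shows that $\|\sigma\nabla_xw\|_s\le C(\|Aw\|_s+\|\sigma^2w\|_s)$. The $H^2$-estimate for the Dirichlet problem, applied to $e^{s\va}w(\cdot,t)$, gives the same bound for $\|D^2w\|_s$. By \eqref{w0}, \eqref{w1} and Lemma \ref{hyp},
\[
I+\gamma\|D^2w\|_s^2\le C(\|G\|_s^2+\BB).
\]
Finally $\|G\|_s^2\le2\|F\|_s^2+C\|D^2w\|_s^2$ by \eqref{M} and Lemma \ref{hardy}. For large $\gamma$ the last term is absorbed, and \eqref{carl} follows.

In the two-sided case we integrate \eqref{id} over $\Omega\times(-T,T)$, so that no term arises at $t=0$. The rest of the proof applies to each half of the interval. \qed

\section{Energy estimates}

\begin{lemma}\label{wp}
For $(u_0,u_1)\in\HH$ and $F\in L^2(Q)$, problem \eqref{eq} has a unique solution, and
\[
\sup_t\big(\|(u,\p_tu)\|_\HH+\|w\|_{H^2}\big)+\|\p_\nu u\|_{L^2(\p\Omega\times(0,T))}
\le C\big(\|(u_0,u_1)\|_\HH+\|F\|_{L^2(Q)}\big).
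\]
\end{lemma}

\begin{proof}
Given $G\in L^2(Q)$, solve $Pu=G$ with the given data. The usual energy and boundary multiplier estimates, together with \eqref{Aw} and elliptic regularity, bound the left-hand side over $(0,t)$ by $C(\|(u_0,u_1)\|_\HH+\int_0^t\|G\|_{L^2}d\eta)$. By \eqref{M}, $\|\MM u(t)\|_{L^2}$ has the same bound. Picard iteration gives a unique fixed point of $G\mapsto F+\MM u$, and Gronwall's inequality gives the estimate.
\end{proof}

For the rest of this section assume (S). Let $A^{-1}$ be the Dirichlet inverse, and set
\[
K(t)=B(t,t)A^{-1},\qquad K_1(t,\eta)=-\p_\eta B(t,\eta)A^{-1}.
\]
These operators are bounded on $L^2(\Omega)$. We extend the coefficients of $B(t,t)$ to $t\in\R$ as continuous functions which are Lipschitz and compactly supported in $t$. The operator $P-K\p_t$ is well posed in both time directions. Its solutions satisfy the energy estimate uniformly on $\R$ for sources in $L^1(\R;L^2)$, and the trace estimate uniformly on unit intervals.

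Choose an even function $0\le\theta\in C_c^\infty(\{\frac12<|\tau|<2\})$ with $\sum_{j\in\mathbb Z}\theta(2^{-j}\tau)^2=1$ for $\tau\ne0$. Consider real or complex Dirichlet solutions of
\begin{equation}\label{damp}
Pv=K\p_tv\quad\text{in }\Omega\times\R,\qquad\|(v,\p_tv)(0)\|_\HH=1 .
\end{equation}
For $0<h\le1$ put $v_h=\theta(hD_t)v$ and $e_h=\|(v_h,\p_tv_h)(0)\|_\HH$. The convolution kernel of $\theta(hD_t)$ has first absolute moment $O(h)$. Hence
\begin{equation}\label{comm}
(P-K\p_t)v_h=[\theta(hD_t),K]\p_tv=O(h)\quad\text{in }(L^1\cap L^\infty)(\R;L^2(\Omega)).
\end{equation}

In boundary normal coordinates, $\Omega=\{x_n>0\}$ and $p=\xi_n^2-p_0(x,t,\xi',\tau)$. A boundary covector $\varrho$ with $p_0\ge0$ has the lifts $\varrho^\pm$ given by $\xi_n^\pm=\pm\sqrt{p_0}$. We consider the transport equation
\begin{equation}\label{trans}
\int H_pc\,d\mu=\int\mathsf fc\,d\mu-\int_{p_0\ge0}\frac{c(\varrho^+)-c(\varrho^-)}{\xi_n^+-\xi_n^-}\,d\mu_\p(\varrho),
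\qquad c\in C_c^\infty(T^*\R^{n+1}),
\end{equation}
where the quotient means $\p_{\xi_n}c$ if $p_0=0$. We use the main theorem of \cite{BDL2}.

\medskip\noindent
{\bf Support theorem.} {\it Let $\mu$ and $\mu_\p$ be nonnegative Radon measures, with $\mu$ supported in $\{x\in\Ob,\ p=0,\ \tau\neq0\}$. If \eqref{trans} holds with a continuous real function $\mathsf f$, then $\supp\mu$ is a union of rays.}

\begin{lemma}\label{meas}
Take a sequence of pairs $(v,h)$ with \eqref{damp} and $h/e_h\to0$. Let $z=v_h/(he_h)$, extended by zero outside $\Omega$. Along a subsequence, $z$ has a semiclassical measure $\mu\ne0$, supported in $\{p=0,\ \frac12\le|\tau|\le2\}$, and $hD_nz|_{\p\Omega}$ has a semiclassical measure $\mu_\p$. They satisfy \eqref{trans} with a continuous real $\mathsf f$. If $\mu$ vanishes above an open set of $\R^{n+1}$, then $h\nabla_{x,t}z\to0$ in $L^2_{\rm loc}$ of that set.
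\end{lemma}

\begin{proof}
Since $e_h\le C$, we have $h\to0$. By \eqref{comm}, $\|h\nabla_{x,t}z(t)\|_{L^2}$ is bounded above and below uniformly in $t$, the trace $h\p_\nu z$ is bounded in $L^2$ on unit intervals, and
\[
hPz=Kh\p_tz+o(1)\quad\text{in }L^\infty(\R;L^2(\Omega)).
\]
On functions with time spectrum in $\frac12\le|h\tau|\le2$, the operators $(h\p_t)^{\pm1}$ are convolutions with kernels bounded in $L^1$. The equation and elliptic regularity therefore bound $(h\p_{x,t})^\alpha z$ in $L^\infty(\R;L^2(\Omega))$ for $|\alpha|\le2$. The function $\tilde z=(h\p_t)^{-1}z$ has the same bounds, including the trace bound, and $h^2A\tilde z=h\p_tz+O(h)$. Consequently
\begin{equation}\label{src}
hPz=\sum_{|\alpha|=2}b_\alpha(x,t,t)(h\p_x)^\alpha\tilde z+o(1).
\end{equation}
In the Appendix we deduce from this that $p\mu=0$, and that \eqref{trans} holds with $\mathsf f=2\tau^{-1}\sum_{|\alpha|=2}b_\alpha(x,t,t)\xi^\alpha$, cut off near $\tau=0$.

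If $\mu$ vanishes above an open set, then $z\to0$ in $L^2_{\rm loc}$ there, because $h\nabla_{x,t}z$ is bounded. Integration by parts and the bounds on second derivatives give $h\nabla_{x,t}z\to0$ there. In particular $\mu\ne0$.
\end{proof}

\begin{lemma}\label{hf}
Assume {\rm(S)} and {\rm(G)}. Let $T_0<T_1\le T$ and $Q_1=\Omega\times(0,T_1)$. If $(v,\p_tv)\in C([0,T_1];\HH)$ and $Pv\in L^2(Q_1)$, then
\[
\sup_{[0,T_1]}\|(v,\p_tv)\|_\HH\le C\big(\|(P-K\p_t)v\|_{L^2(Q_1)}+\|\p_\nu v\|_{L^2(\Gamma\times(0,T_1))}+\|v\|_{L^2(Q_1)}\big).
\]
\end{lemma}

\begin{proof}
After subtracting the solution with the same source and zero data, and normalizing, we may assume \eqref{damp}. Let $\chi\in C_c^\infty(0,T_1)$ equal $1$ on an open interval $\mathcal I$ of length $T_0$. We claim that, uniformly in $v$ and $h$,
\begin{equation}\label{dyad}
e_h\le C\big(\|\chi\p_\nu v_h\|_{L^2(\Gamma\times\R)}+h\big).
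\end{equation}
Otherwise Lemma \ref{meas} gives $\mu\neq0$ with $\mu_\p=0$ above $\Gamma\times\mathcal I$. Time translates of rays are rays. So, by the support theorem and (G), $\supp\mu$ contains a nondiffractive point above $\Gamma\times\mathcal I$. In a full neighbourhood of this point in $T^*\R^{n+1}$, equation \eqref{trans} has no boundary term. There $\supp\mu$ is invariant under the flow of $H_p$. This flow leaves $\Ob$, a contradiction.

Testing \eqref{damp} with $\chi^2\bar v$ gives $1\le C(\|\chi\p_tv\|_{L^2}^2+\|v\|^2_{L^2(Q_1)})$. By Plancherel's theorem, for each $j_0\ge0$,
\[
1\le C\sum_{j\ge j_0}\|\theta(2^{-j}D_t)(\chi\p_tv)\|_{L^2}^2+C_{j_0}\|v\|^2_{L^2(Q_1)} .
\]
As in \eqref{comm}, the commutator $[\theta(hD_t),\chi]$ applied to $\p_tv$ or to $\p_\nu v$ is $O(h)$ in $L^2$. Hence \eqref{dyad} gives
\[
\|\theta(hD_t)(\chi\p_tv)\|_{L^2}\le C(e_h+h)\le C\|\theta(hD_t)(\chi\p_\nu v)\|_{L^2(\Gamma\times\R)}+Ch .
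\]
Summation yields $1\le C\|\chi\p_\nu v\|^2_{L^2(\Gamma\times\R)}+C4^{-j_0}+C_{j_0}\|v\|_{L^2(Q_1)}^2$. It remains to fix $j_0$ large.
\end{proof}

\section{Proof of Theorem \ref{T2}}

With Theorem \ref{T3} in mind, we prove (i)--(iii) for the more general equation
\begin{equation}\label{gen}
Pu=\MM u+r(x,t)u_1(x).
\end{equation}
Here $r\in L^2(0,T;L^\infty(\Omega))$ in (i), and $r:[0,T]\to L^\infty(\Omega)$ is analytic in (ii) and (iii). Put $U=(u_0,u_1)$. The left inequality in \eqref{obs} follows from Lemma \ref{wp}.

\medskip\noindent{\bf First Step: proof of (i).}
By \eqref{time} we can choose $\beta<\beta_0$ so that $\va_T:=\max\va(\cdot,T)<\va_0:=\min\va(\cdot,0)$. Fix $\gamma\ge\gamma_0$ and apply \eqref{carl} with $F=ru_1$. Dominated convergence gives
\[
\|ru_1\|_s^2\le o(1)\int_\Omega u_1^2e^{2s\va(x,0)}dx\qquad(s\to\infty),
\]
uniformly in $u_1$, so this term is absorbed. With Lemma \ref{wp} we obtain
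\[
e^{2s\va_0}\|U\|_\HH^2\le Ce^{Cs}\|\p_\nu u\|^2_{L^2(\Sigma)}+Cs^3e^{2s\va_T}\|U\|_\HH^2 .
\]
A large fixed $s$ gives (i).

\medskip\noindent{\bf Second Step: proof of (ii).}
Put $G=Pu$, $y=Aw$ and $V=u_1+\int_0^tG\,d\eta$. By \eqref{Aw} and \eqref{M},
\begin{equation}\label{sys}
y=\p_tu-V,\qquad G=Ky+\int_0^tK_1(t,\eta)y(\eta)\,d\eta+ru_1 .
\end{equation}
Therefore
\begin{equation}\label{red}
(P-K\p_t)u=J:=-KV+\int_0^tK_1(t,\eta)y(\eta)\,d\eta+ru_1,
\end{equation}
and $\|J\|_{H^1(0,T;L^2)}\le C\|U\|_\HH$. Let $\zeta$ solve the Dirichlet problem $P\zeta=J$ with zero data. Differentiation in $t$ and elliptic regularity give $\|\zeta\|_{H^2(Q)}\le C\|U\|_\HH$. Hence, along any sequence $U\rightharpoonup0$ in $\HH$,
\begin{equation}\label{cpt}
u\to0,\qquad\zeta\to0,\qquad\p_\nu\zeta\to0,\qquad(P-K\p_t)(u-\zeta)=K\p_t\zeta\to0
\end{equation}
strongly in $L^2$. If also $\p_\nu u\to0$ in $L^2(\Sigma)$, then Lemma \ref{hf} for $u-\zeta$ shows that $U\to0$ strongly.

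It follows that $\NN$ contains no infinite orthonormal sequence. If \eqref{fred} failed, there would be unit vectors in $\NN^\perp$ whose observations tend to zero. Their weak limit points lie in $\NN\cap\NN^\perp=\{0\}$, so they would tend to zero strongly. This is absurd, and (ii) follows.

\medskip\noindent{\bf Third Step: analyticity.}
Assume (A) and (G), and let $U\in\NN$. For (iii) it suffices to show that $U=0$. We first prove by induction on $k$ that
\[
(u,\p_tu)\in C^k([0,T);\HH),\qquad y,G\in C^k([0,T);L^2).
\]
This holds for $k=0$. If it holds for $k$, then $J\in C^{k+1}$ by \eqref{red}, and $v=\p_t^ku$ satisfies $(P-K\p_t)v\in C^1([0,T);L^2)$. Let $T_0<T_1<T$ and $v^\ep=(v(\cdot+\ep)-v)/\ep$. As $\ep\downarrow0$, both $v^\ep$ and $(P-K\p_t)v^\ep$ converge in $L^2(Q_1)$, while $\p_\nu v^\ep=0$ on $\Gamma$. By Lemma \ref{hf}, $(v^\ep,\p_tv^\ep)$ is Cauchy in $C([0,T_1];\HH)$. Together with \eqref{sys}, this proves the case $k+1$.

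Fix such a $T_1$ and set
\[
m_k=\frac1{k!}\sup_{[0,T_1]}\big(\|\p_t^k(u,\p_tu)\|_\HH+\|\p_t^ky\|_{L^2}+\|\p_t^kG\|_{L^2}\big).
\]
For $k\ge1$, differentiation of \eqref{sys} gives
\begin{equation}\label{diff}
y^{(k)}=u^{(k+1)}-G^{(k-1)},\qquad G^{(k)}=Ky^{(k)}+Z_k,
\end{equation}
where
\begin{multline*}
Z_k=\sum_{l<k}\binom klK^{(k-l)}y^{(l)}
+\sum_{i+j=k-1}\frac{d^i}{dt^i}\big[(\p_t^jK_1)(t,t)y(t)\big]\\
+\int_0^t\p_t^kK_1(t,\eta)y(\eta)\,d\eta+r^{(k)}u_1 .
\end{multline*}
Cauchy's inequalities give $\|\frac{d^l}{dt^l}(\p_t^jK_1)(t,t)\|\le C\Lambda^{l+j}l!\,j!$ for some $\Lambda\ge1$, and similar bounds for $K^{(l)}$, $\p_t^lK_1$ and $r^{(l)}$. Since $\sum_{i+j=k-1}i!\,j!\le k!$, Leibniz's rule yields
\[
\frac1{k!}\sup_{[0,T_1]}\|Z_k\|_{L^2}\le C\sum_{l<k}\Lambda^{k-l}m_l .
\]
By \eqref{diff}, $(P-K\p_t)u^{(k)}=Z_k-KG^{(k-1)}$. Also $\|u^{(k)}(t)\|_{L^2}\le(k-1)!\,m_{k-1}$. Lemma \ref{hf}, followed by \eqref{diff}, now gives $m_k\le C\sum_{l<k}\Lambda^{k-l}m_l$ with $C$ independent of $k$. Hence $m_k\le m_0((1+C)\Lambda)^k$.

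Thus $w=A^{-1}y$ and $u=\p_tw$ extend holomorphically to a disc $|t|<2\delta$, with values in $H^2\cap H^1_0$. By the identity theorem, \eqref{gen} and $\p_\nu u|_\Gamma=0$ hold in this disc if $\delta$ is small.

\medskip\noindent{\bf Fourth Step: proof of (iii).}
Let $v(x,t)=u(x,it)$ for real $|t|<\delta$. Since $iu_1=\p_tv-\int_0^t\p_t^2v\,d\eta$, equation \eqref{gen} implies
\begin{equation}\label{ineq}
|(\p_t^2+A)v|\le C|\p_tv|+C\Big|\int_0^t|D^2_{x,t}v|\,d\eta\Big| .
\end{equation}
Let $\Omega'$ be the union of $\Omega$ and a small ball centred on $\Gamma$. The Cauchy data of $v$ vanish on $\Gamma$, so its extension by zero belongs to $H^2(\Omega'\times(-\delta,\delta))$ and satisfies \eqref{ineq}. Let $Z$ be the largest open subset of $\Omega'$ such that $v=0$ on $Z\times(-\delta,\delta)$. It is not empty.

Suppose that $Z\ne\Omega'$. By connectedness some $x_1\in Z$ is closer to $\Omega'\setminus Z$ than to $\p\Omega'$. Let $x_*$ be a nearest point of $\Omega'\setminus Z$. In \eqref{weights} take
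\[
d(x)=-|x-x_1|^2-|x-x_*|^2,\qquad\beta=1 .
\]
Then $\nabla d(x_*)\ne0$, and $\psi\le\psi(x_*,0)-|x-x_*|^2-t^2$ on $\supp v$. Let $\tilde v=\chi_1(x)\chi_2(t)v$, where the nonnegative cut-offs have small supports and equal $1$ near $x_*$ and $0$. We choose $\chi_2$ nonincreasing in $|t|$, so that it can be moved inside the integral in \eqref{ineq}. This gives
\[
|(\p_t^2+A)\tilde v|\le C|\p_t\tilde v|+E+C\Big|\int_0^t(|D^2_{x,t}\tilde v|+E)\,d\eta\Big| .
\]
Here $0\le E\in L^2$ collects the terms with derivatives of the cut-offs. On its support, $\va\le\va_*$ for some $\va_*<\va(x_*,0)$. Lemma \ref{hardy} with $k=-1$, used for both signs of $t$, gives
\[
\|(\p_t^2+A)\tilde v\|_s^2\le C\big(\|\p_t\tilde v\|_s^2+\|\sigma^{-1/2}D^2_{x,t}\tilde v\|_s^2+\|E\|_s^2\big).
\]
Apply Lemma \ref{ell} to the real and imaginary parts of $\tilde v$. For large fixed $\gamma$ the first two terms are absorbed, and $\|\tilde v\|_s\le Ce^{s\va_*}$. Letting $s\to\infty$, we find $v=0$ near $(x_*,0)$. By analyticity in $t$ we get $x_*\in Z$, a contradiction. Hence $v=0$ and $U=0$.

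\medskip\noindent{\bf Fifth Step: proof of (iv).}
Suppose that no ray through a characteristic point $\varrho_0$ above $\Omega\times\{0\}$ meets $\overline\Gamma\times[0,T]$. We may assume $|\tau|=1$ at $\varrho_0$. Let $\mathcal C$ be a short interior arc of the bicharacteristic through $\varrho_0$. Gaussian beams \cite{Ra} give Dirichlet solutions of $Pv^0=0$, depending on $h\to0$, with the following properties. Their data have norm $1$ and tend weakly to zero, $\theta(hD_t)v^0-v^0\to0$ in energy, and for small $|t|$ the measure of $v^0/h$ is carried by $\mathcal C$.

Let $v$ solve \eqref{damp} with the same data. By Duhamel's formula, $v-v^0=O(|t|)$ in the energy norm, uniformly in $h$. Hence $e_h\to1$, and the measure $\mu$ of Lemma \ref{meas} has mass $O(\ep^3)$ in $\{|t|<\ep\}\setminus\mathcal C$.

For small $|t|$ choose a smooth $c_0\ge0$ with $H_pc_0=0$, which vanishes exactly on $\mathcal C$ and equals $1$ outside a thin tube around it. Test \eqref{trans} with $\phi(t)c_0/\tau$, cut off away from the supports of the measures. The boundary term vanishes. So the $t$-marginal $M$ of $c_0\mu$ satisfies $|M'|\le CM$. Since $M((-\ep,\ep))=O(\ep^3)$, we get $M=0$.

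By the support theorem, $\supp\mu$ therefore consists of rays through $\varrho_0$. So $\mu$ vanishes above a neighbourhood of $\overline\Gamma\times[0,T]$, and $\nabla_{x,t}v_h\to0$ in $L^2_{\rm loc}$ there. As $Pv_h$ is locally bounded in $L^2$, the boundary multiplier identity with a vector field supported in this neighbourhood gives $\p_\nu v_h\to0$ in $L^2(\Sigma)$.

Now solve \eqref{eq} with $F=0$ and $U=(v_h,\p_tv_h)(0)$. Then $U\rightharpoonup0$ and $\|U\|_\HH\to1$. By \eqref{comm} and \eqref{cpt}, the function $u-\zeta-v_h$ has zero data, and its image under $P-K\p_t$ tends to zero in $L^2(Q)$. Hence $\p_\nu u\to0$ in $L^2(\Sigma)$, whereas $\dist_\HH(U,\NN)\to1$. This contradicts \eqref{fred}. \qed

\section{Proof of Theorem \ref{T3}}

Set
\[
\widetilde B(t,\eta)=B(t,t)+\int_\eta^t\p_tB(t,\xi)\,d\xi,\qquad r=\frac{\p_tR}{R(\cdot,0)} .
\]
The kernel $\widetilde B$ satisfies \eqref{hb} in case (a), and (A) in case (b). Let $v$ solve \eqref{gen} with this kernel and with the data $(0,R(\cdot,0)f)$, and put $u=\int_0^tv\,d\eta$. By \eqref{M}, the memory term of $v$ is
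\[
B(t,t)u(t)+\int_0^t\p_tB(t,\eta)u(\eta)\,d\eta=\p_t\int_0^tB(t,\eta)u(\eta)\,d\eta .
\]
Integration in time shows that $u$ is the solution of \eqref{eq} with zero data and $F=Rf$. In particular $\p_\nu v=\p_t\p_\nu u$. The theorem is now \eqref{obs} for $v$. Section 4 proves this estimate in case (a) by part (i), and in case (b) by part (iii). \qed

\section{Proof of Theorem \ref{T4}}

{\bf First Step: proof of (i).}
Take an open ball $O$ with $\overline O\subset\Omega$, and $t_1>0$ smaller than its distance to $\p\Omega$ in the metric $(a_{ij})^{-1}$. Let $X$ be the span of the fields $\phi(x)\chi(t)$, where $\phi\in C_c^\infty(O;\R^n)$ and $\chi\in C_c^\infty(0,t_1)$ is of Gevrey class $\varkappa$. For $\mathbf h\in X$ solve
\[
Pu=\dv\mathbf h\quad(t\ge0),\qquad u=0\quad(t\ge t_1).
\]
By finite propagation speed, $u$ is smooth with compact support in $\Omega\times[0,\infty)$. We have $u(0)=\int_0^{t_1}S(t)\dv\mathbf h(t)\,dt$, where $S(t)=(-A)^{-1/2}\sin(t\sqrt{-A})$.

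We claim that the functions $\p_1u(\cdot,0)$ are dense in $C(\overline O)$. Let a measure $\lambda$ on $\overline O$ annihilate them, and put $z=S(t)\p_1\lambda$. By duality $\nabla_xz=0$ on $O\times(0,t_1)$. Since $z$ is odd and continuous in $t$ with values in distributions, the same holds on $O\times(-t_1,t_1)$. Thus the wave $\p_t^2z=Az$ vanishes there.

By Tataru's theorem \cite{Ta}, a solution of the homogeneous wave equation which vanishes on $O\times(-t_1,t_1)$ vanishes wherever the Riemannian distance from $x$ to $O$ is less than $t_1-|t|$. It applies to $\p_t^2z$ after mollification in $t$. Hence $A\p_1\lambda=\p_t^3z(0)$ vanishes near $\overline O$, and so everywhere. As $\lambda$ has compact support, it follows that $\p_1\lambda=0$, and then that $\lambda=0$. The claim is proved.

Fix $\mathbf h$ such that $\p_1u(\cdot,0)>0$ on $\overline O$, and let $*$ denote convolution over $(0,t)$. Suppose that $g$ is smooth and vanishes both near $t=0$ and for $x$ outside a compact subset of $O$. After one differentiation, $b*\p_1u=g$ is a Volterra equation of the second kind for $b$. Its solution is
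\[
b=\frac{\p_tg+\rho*\p_tg}{\p_1u(\cdot,0)},
\]
with a resolvent kernel $\rho\in C^\infty(\overline O\times[0,\infty))$. It has the same vanishing properties as $g$. It also inherits Gevrey regularity in $t$, because all time derivatives in the convolution can be put on $g$. We solve successively
\[
\mathsf b_{1j}*\p_1u=\mathbf h_j\quad(j\ge2),\qquad
\mathsf b_{11}*\p_1u=\mathbf h_1-\sum_{j\ge2}\mathsf b_{1j}*\p_ju .
\]
Put $\mathsf b_{j1}=\mathsf b_{1j}$, let the other entries be zero, and extend $\mathsf b$ by zero outside $O$. Then $\mathsf b*\nabla u=\mathbf h$, which proves (i).

\medskip\noindent{\bf Second Step: the geometry for (ii).}
Remove from the unit sphere $S^2$ the three closed caps of radius $40^\circ$ centred at the coordinate unit vectors. These caps are disjoint. Every unit vector has a coordinate of modulus at most $1/\sqrt3<\sin40^\circ$. Applied to the pole of a great circle, this shows that every great circle enters one of the open caps. The boundary of the remaining region $\Omega$ is strictly concave, so rays follow great circles until they reflect transversally. Hence (G) holds with $\Gamma=\p\Omega$ and $T_0=3\pi$. Lambert's equal-area projection, omitting the centre of one cap, turns $\Omega$ into a bounded smooth planar domain. It turns the spherical Laplacian into an operator of the form $A$.

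Near each boundary circle we use Mercator coordinates $(y,\vartheta)$, with $y=0$ on the circle and $y>0$ in $\Omega$. Then
\[
A=g(y)^{-1}(\p_y^2+\p_\vartheta^2),\qquad k:=g'(0)/g(0)>0,
\]
where $g$ is the squared sine of the distance to the centre of the cap.

\medskip\noindent{\bf Third Step: a sequence of modes.}
For $j\ge j_0$, with $j_0$ large, put
\[
y_j=1/j,\qquad m_j=j^4,\qquad\lambda_j^2=m_j^2/g(y_{j-2}),\qquad\kappa_j(y)=(m_j^2-\lambda_j^2g(y))^{1/2}.
\]
On $[y_{j+1},y_{j-1}]$ we have $cj^3\le\kappa_j\le Cj^3$ and $\kappa_j'=O(j^5)$. Let $E_j$ solve $E_j''=\kappa_j^2E_j$ there, with $E_j'=\kappa_jE_j>0$ at $y_{j+1}$. Then
\[
U_j=E_j(y)\cos(m_j\vartheta)\cos(\lambda_jt)
\]
satisfies $PU_j=0$. The functions $E_j$ and $\omega_j=E_j'/E_j$ are positive, and
\[
(\omega_j-\kappa_j)'=-(\omega_j+\kappa_j)(\omega_j-\kappa_j)-\kappa_j' .
\]
Hence $\omega_j=\kappa_j+O(j^2)$. On $I_j=[y_{j+1},y_j]$ write $y=y_j-\xi|I_j|$ with $0\le\xi\le1$. Uniformly in $\xi$,
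\[
\omega_j=j^3\big(\sqrt{k(2+\xi)}+o(1)\big),\qquad\omega_{j+1}=j^3\big(\sqrt{k(1+\xi)}+o(1)\big).
\]
It follows that $\p_\xi\log(E_{j+1}/E_j)\ge cj$. Normalize the modes successively by $E_{j+1}=E_j$ at $\xi=\frac12$. Then
\begin{equation}\label{dom}
E_{j+1}\le e^{-cj}E_j\quad(\xi\le\tfrac14),\qquad E_j\le e^{-cj}E_{j+1}\quad(\xi\ge\tfrac34).
\end{equation}
From one midpoint to the next the common value decreases by a factor at least $e^{cj}$, so $\sup E_j\le Ce^{-cj^2}$. Each derivative of $U_j$ is $O(j^C)E_j$. Here and below the exponent $C$ depends on the order of the derivative.

Choose $\chi_j\in C_c^\infty(y_{j+1},y_{j-1})$ with derivatives $O(j^C)$. We require $\chi_j=1$ on a neighbourhood of the interval obtained by removing the quarters of $I_j$ and $I_{j-1}$ adjacent to $y_{j+1}$ and $y_{j-1}$. Let $\chi(y)$ vanish on a neighbourhood of $\{y\le y_{j_0}\}$ and equal $1$ from the midpoint of $I_{j_0-1}$ onwards. Define
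\[
U=\chi+\sum_{j\ge j_0}\chi_jU_j
\]
in the three collars, and $U=1$ elsewhere. Finally put
\[
u=U-(1-\cos t)\,(PU)(\cdot,0).
\]
This function is smooth, even in $t$, nonzero, and flat at $\p\Omega$. Moreover $Pu(\cdot,0)=0$, so $t^{-1}Pu$ is smooth.

\medskip\noindent{\bf Fourth Step: the kernels.}
The function $Pu$ is supported in the interiors of $I_{j_0-1}$ and of the outer quarters of the $I_j$, $j\ge j_0$. On these sets define
\[
D(x,t)=\frac1t\int_0^t\sum_{l=0}^2|\p_\vartheta^lu(x,\eta)|^2d\eta,\qquad
B(t,\eta)=\frac{Pu(x,t)}{tD(x,t)}\sum_{l=0}^2\p_\vartheta^lu(x,\eta)\,\p_\vartheta^l,
\]
and put $B=0$ elsewhere. We check that $B$ is well defined and smooth.

On $I_{j_0-1}$ we have $u(\cdot,0)=\chi+\chi_{j_0}E_{j_0}\cos(m_{j_0}\vartheta)$, and $\chi=1$ wherever $\chi_{j_0}=0$. The integrand of $D$ is thus positive at $\eta=0$, so $D>0$ for all $t\ge0$.

On an outer quarter of $I_j$, the dominant mode in \eqref{dom} has cut-off equal to $1$. Denote its amplitude by $E$. The difference between $u$ and this mode is $O(j^Ce^{-cj})E$ with all derivatives, and so is $t^{-1}Pu$. Since $t^{-1}\int_0^t\cos^2(\lambda\eta)\,d\eta\ge\frac13$, we get $D\ge cE^2$ when $j_0$ is large. The derivatives of $D$ are $O(j^C)E^2$. Hence the coefficients of $B$ and all their derivatives are $O(j^Ce^{-cj})$, and $B$ is smooth up to $\p\Omega$.

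By construction $\MM u=Pu$, $u_1=0$ and $\p_\nu u=0$ on $\p\Omega$. This is the first assertion of (ii). For the second, set
\[
W(t)=\int_0^t(t-\eta)u(\eta)\,d\eta,\qquad B^\sharp(t,\eta)=\int_\eta^t(t-\xi)B(\xi,\eta)\,d\xi .
\]
The function $W$ has zero initial data, and $B^\sharp=\p_\eta B^\sharp=0$ at $\eta=t$. Integrating the equation for $u$ twice in time and then integrating by parts, we obtain
\[
PW=u_0+\int_0^tB^\sharp(t,\eta)\p_t^2W(\eta)\,d\eta=u_0+\int_0^t\p_\eta^2B^\sharp(t,\eta)W(\eta)\,d\eta .
\]
So for the smooth kernel $\p_\eta^2B^\sharp$ and $R=1$, the source $f=u_0\neq0$ produces zero boundary data. \qed

\section*{Appendix. Proof of the transport equation in Lemma \ref{meas}}

We use the commutator argument of \cite{GL,BDL1}. Since $z$ and $\tilde z$ vanish on $\p\Omega$, their extension by zero commutes with first derivatives. It commutes with $(h\p)^\alpha$, $|\alpha|=2$, up to a term $hg\,\delta_{\p\Omega}$, where $g$ is bounded in $L^2_{\rm loc}$ by the trace bounds. A semiclassical operator with compactly supported symbol maps such a term to $O(h^{1/2})$ in $L^2_{\rm loc}$. These terms therefore do not affect the measures.

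It follows that $p\mu=0$. By \eqref{src} and $h\p_t\tilde z=z$, the joint measure of $hPz$ (extended by zero) and $z$ is
\[
\sum_{|\alpha|=2}b_\alpha(x,t,t)\frac{(i\xi)^\alpha}{i\tau}\,\mu=\frac i2\mathsf f\mu .
\]
The continuous coefficients are handled here by uniform approximation.

In boundary normal coordinates, multiply $z$ by the square root of the Jacobian. Then $h^2P$ becomes the sum of $(hD_n)^2$ and a symmetric tangential operator. We take $\mu_\p$ to be the measure of $hD_nz|_{x_n=0}$ in this normalization. Let $\mathsf C=\mathsf C_0+\mathsf C_1hD_n$, where $\mathsf C_0,\mathsf C_1$ are tangential semiclassical operators with compactly supported symbols $c_0,c_1$. Green's formula, for $z\in H^2_{\rm loc}$ vanishing at $x_n=0$, gives
\[
\frac ih([h^2P,\mathsf C]z,z)=i(\mathsf Cz,hPz)-i(hPz,\mathsf C^*z)-(\mathsf C_1hD_nz,hD_nz)_{x_n=0}.
\]
The commutator contains at most two normal derivatives. The zero extensions of $z$ and $hD_nz$ are bounded in the local semiclassical $H^{1/4}$ norm, so large $|\xi_n|$ contributes nothing in the limit. With $c=c_0+c_1\xi_n$ we obtain
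\[
\int H_pc\,d\mu=\int\mathsf fc\,d\mu-\int c_1\,d\mu_\p .
\]
Taking $c_0=0$ and $c_1$ supported in $\{p_0<0\}$ shows that $\mu_\p$ vanishes on that set.

For a general test function, Malgrange division gives $c=c_0+c_1\xi_n+\tilde c\,p$. Both $\tilde c\,p$ and $H_p(\tilde c\,p)$ vanish on $\supp\mu$, and on $\{x_n=0,\ p_0\ge0\}$ the coefficient $c_1$ is the quotient in \eqref{trans}. In the interior the same computation applies to an arbitrary symbol, with no boundary term. A partition of unity completes the proof. \qed

\end{document}
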